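\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\hh}{\tfrac12}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Invariant primitives on the path fibration]{A short construction of invariant primitives\\ on the path fibration over a Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the Atiyah algebroid of the path fibration over a Lie group $G$. Alekseev and Meinrenken showed that the equivariant Cartan 3-form and its higher analogues have explicit primitives on $A$, and that the Cartan form obstructs a central extension of $A$. We give a short, self-contained proof. The primitives are obtained in all degrees at once by integrating one identity over a square, and the obstruction theorem is then read off from the quadratic case.
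\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a connected Lie group $G$ with Lie algebra $\g$. The smooth paths $\gamma\colon\R\to G$ for which $\gamma(t+1)\gamma(t)^{-1}$ is constant form a principal bundle $\pi\colon PG\to G$, whose structure group is the loop group $LG$. Invariant differential forms on $PG$ are the same as forms on the Atiyah algebroid $A=T(PG)/LG$, and $\pi^*$ becomes the pull-back by the anchor $\an\colon A\to TG$.

An invariant polynomial $p$ of degree $m$ on $\g$ determines a Bott--Shulman form $\eta^p\in\Om^{2m-1}(G)$, with a conjugation-equivariant extension $\eta^p_G$ \cite{Bo,Je}. Alekseev and Meinrenken \cite{AM} proved that for $m\ge2$ there are explicit equivariant forms $\varpi^p_G$ on $A$ with
\begin{equation}\label{eq:main}
\dd_G\varpi^p_G=\an^*\eta^p_G .
\end{equation}
For $m=2$ the right side is the equivariant Cartan 3-form $\eta_G$ of an invariant symmetric bilinear form, and the primitive is an ordinary 2-form $\varpi$. They also showed that $\eta_G$ is the obstruction to lifting $A$ to the central extension of its bundle of loop algebras.

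The purpose of this note is to give a shorter proof of these results. Let $\kappa_t$ be the $\g$-valued 1-form on $A$ that evaluates a path at time $t$, with a minus sign, and let $\theta^L$ be the left Maurer--Cartan form. Put
\[ \beta=s\,\kappa_t+(1-s)(1-t)\,\theta^L,\qquad 0\le s,t\le 1,\]
and let $\F$ be the equivariant curvature of $\beta$. We show in Theorem \ref{th:main} that
\[ \varpi^p_G=m(m-1)\int_0^1\!\!\int_0^1 p(\partial_s\beta,\partial_t\beta,\F,\ldots,\F)\,\dd s\,\dd t \]
satisfies \eqref{eq:main}. Its differential is a sum over the four sides of the square. On the side $s=1$ the curvature is zero. The sides $t=0$ and $t=1$ are gauge equivalent, and cancel. The side $s=0$ is the definition of $\eta^p_G$. The same argument applies to the particular primitives of \cite{AM} (Proposition \ref{prop:AM}).

For comparison, \cite{AM} treats the quadratic case by the gauge transformation and transgression formulas for Chern--Simons forms. It treats the general case separately, combining the coboundary identity for Bott forms on simplices, a lemma on families of flat connections, and a correction term over a triangle. Its lifting theorem rests on formulas for the covariant derivative of a splitting and the curvature of a connection on $A$. Here Lemma \ref{lem:var}, a direct consequence of the Bianchi identity, replaces all of the Chern--Simons and Bott calculus. The lifting theorem, in its general and equivariant form, needs only the Jacobi identity for a bracket twisted by a 2-form. No result of \cite{AM} is used.

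The ingredients have earlier sources. The forms $\kappa_t$, and the use of their flatness, are due to \cite{AM}. Lemma \ref{lem:var} is the equivariant version of a classical descent identity; see Ma\~nes--Stora--Zumino \cite{MSZ}. That $\eta^p$ and $\eta^p_G$ arise by integrating Chern--Weil forms over a circle is known from the caloron correspondence, in the work of Murray--Vozzo \cite{MV} and Vozzo \cite{Vo}. In that language, our square is the Chern--Weil transgression between $(1-t)\theta^L$ and $\kappa_t$, regarded as two connections over $A\times S^1$. Finally, Section \ref{sec:lift} adapts Neeb's method for crossed modules of Lie algebras \cite[Section III]{Ne}, in which a partially defined cocycle is extended to a 2-cochain. For the obstruction class in the setting of Lie algebroids see also Laurent-Gengoux--Wagemann \cite{LW}. Our contribution is the choice of the square, and the resulting single proof for all of these statements.

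\section{Review of forms on Lie algebroids}
\subsection{Equivariant forms}
Let $A\to N$ be a Lie algebroid, possibly of infinite rank, with anchor $\an$. A \emph{form on $A$} is an alternating $C^\infty(N)$-multilinear map from sections of $A$ to functions on $N$. The operators $\dd,\iota_\xi,\mathcal L_\xi$ obey the usual Cartan calculus. A family of forms is smooth if its values on sections are jointly smooth in the base point and the parameters. Thus $\dd$ and $\iota_\xi$ commute with derivatives and integrals in the parameters.

If $A$ is transitive, with $L=\ker\an$, then $\an^*$ identifies $\Om(N)$ with the \emph{horizontal} forms, those annihilated by $\iota_\zeta$ for all $\zeta\in\Gamma(L)$. From now on we omit $\an^*$.

Suppose a Lie group $G$ acts on $A$ by automorphisms. \emph{Generators} for the action are an equivariant linear map $\g\to\Gamma(A)$, $x\mapsto x_A$, with $[x_A,\xi]=\frac{\partial}{\partial u}\big|_{u=0}\exp(ux).\xi$. An \emph{equivariant form} is a form on $A$ depending polynomially and equivariantly on $x\in\g$. The equivariant differential is $\dd_G=\dd-\iota_x$, where $\iota_x=\iota_{x_A}$.

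\subsection{Curvature}
Let $\beta$ be a $G$-invariant $\g$-valued 1-form on $A$, so that $\mathcal L_{x_A}\beta=-[x,\beta]$. Define
\[ \F=\F_\beta=\dd_G\beta+\hh[\beta,\beta]+x,\qquad D=\dd_G+[\beta,\cdot\,].\]
Then $D\F=0$. Indeed, the component of $D\F$ of form degree $3$ vanishes by the ordinary Bianchi identity, and the remaining component is $-\mathcal L_{x_A}\beta-[x,\beta]=0$.

We identify $p\in(S^m\g^*)^G$ with the symmetric multilinear form such that $p(x,\ldots,x)=p(x)$. In its arguments, $\F^k$ stands for $k$ copies of $\F$.

\begin{lemma}\label{lem:var}
Let $m\ge 2$. For a smooth family $\beta=\beta_{s,t}$ of invariant $\g$-valued 1-forms, with $\beta'=\partial_s\beta$ and $\dot\beta=\partial_t\beta$,
\[ (m-1)\,\dd_G\,p(\beta',\dot\beta,\F^{m-2})=\partial_s\,p(\dot\beta,\F^{m-1})-\partial_t\,p(\beta',\F^{m-1}).\]
\end{lemma}
\begin{proof}
Differentiating the definition of $\F$ gives $\F'=D\beta'$ and $\dot\F=D\dot\beta$. Since $p$ is invariant, we may use $D$ in the Leibniz rule for $\dd_G\,p(\cdots)$. As $D\F=0$, this gives
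\[ \dd_G\,p(\beta',\dot\beta,\F^{m-2})=p(\F',\dot\beta,\F^{m-2})-p(\beta',\dot\F,\F^{m-2}).\]
The right side of the lemma is $m-1$ times this expression, because the two terms containing $\partial_s\partial_t\beta$ cancel.
\end{proof}

\section{The Atiyah algebroid of the path fibration}
\subsection{The Lie algebroid}
Let $\theta^L,\theta^R$ be the Maurer--Cartan forms of $G$, and $x^L,x^R$ the invariant vector fields of $x\in\g$. We use the following description of $A\to G$, which also makes sense for disconnected $G$. The fiber at $g$ is
\[ A_g=\{\xi\in C^\infty(\R,\g)\ |\ v_\xi:=\xi_{t+1}-\Ad_g\xi_t\text{ is independent of }t\},\]
and sections are required to be smooth in $(g,t)$. The anchor and bracket are
\[ \iota_{\an(\xi)}\theta^R=v_\xi,\qquad [\xi,\zeta]_A=-[\xi,\zeta]_\g+\an(\xi)\zeta-\an(\zeta)\xi .\]
To see that this is a Lie algebroid, note that for each $t$ the map $\xi\mapsto\xi_{t+1}^R-\xi_t^L$ is an action on $G$ of $C^\infty(\R,\g)$ with the bracket $-[\cdot,\cdot]_\g$. The anchors of the resulting action algebroids agree exactly on $A$. Hence their brackets agree on $\Gamma(A)$, and preserve it since anchors preserve brackets.

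Choose a smooth function $\chi$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. The formula
\begin{equation}\label{eq:hor}
H(X)_t=\chi(t)\,\iota_X\theta^R\qquad(0\le t\le1)
\end{equation}
determines a right inverse $H\colon TG\to A$ of the anchor, so $A$ is transitive. The group $G$ acts by $(k.\xi)(g)=\Ad_k\xi(k^{-1}gk)$, and $H$ is equivariant. The generators are the constant paths $x_A=-x$, with $\iota_x\theta^R=\Ad_gx-x$.

\subsection{The forms $\kappa_t$}
Define invariant $\g$-valued 1-forms on $A$ by $\kappa_t(\xi)=-\xi_t$. Write $g\bullet\beta=\Ad_g\beta-\theta^R$ for the gauge action of the identity map of $G$.

\begin{lemma}\label{lem:kappa}
We have $\F_{\kappa_t}=0$, $\ g\bullet\kappa_0=\kappa_1$ and $g\bullet\theta^L=0$. Furthermore, $\F_{g\bullet\beta}=\Ad_g\F_\beta$ for every invariant $\beta$.
\end{lemma}
\begin{proof}
The formula for the bracket says that $\dd\kappa_t(\xi,\zeta)=-[\xi_t,\zeta_t]_\g$, that is, $\dd\kappa_t+\hh[\kappa_t,\kappa_t]=0$. Together with $\iota_x\kappa_t=x$ this gives $\F_{\kappa_t}=0$. The next two identities restate $\xi_1=\Ad_g\xi_0+v_\xi$ and $\Ad_g\theta^L=\theta^R$. The last one is the usual gauge covariance of curvature in form degree $2$. In form degree $0$ it reads $x-\iota_x(g\bullet\beta)=\Ad_g(x-\iota_x\beta)$, which follows from $\iota_x\theta^R=\Ad_gx-x$.
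\end{proof}

\section{Primitives for the forms $\eta^p_G$}
\subsection{The form $\varpi^p_G$}
Let $p\in(S^m\g^*)^G$ with $m\ge2$. The equivariant Bott--Shulman form is the transgression form from $0$ to $\theta^L$,
\begin{equation}\label{eq:eta}
\eta^p_G=m\int_0^1p(\theta^L,\F_{u\theta^L}^{m-1})\,\dd u\ \in\Om_G^{2m-1}(G).
\end{equation}
With $\beta_{s,t}=s\kappa_t+(1-s)(1-t)\theta^L$, put
\begin{equation}\label{eq:varpip}
\varpi^p_G=m(m-1)\int_0^1\!\!\int_0^1p(\beta',\dot\beta,\F^{m-2})\,\dd s\,\dd t .
\end{equation}
This is an equivariant form on $A$, of total degree $2m-2$.

\begin{theorem}\label{th:main}
We have $\dd_G\varpi^p_G=\eta^p_G$. In particular, setting $x=0$ gives an invariant form $\varpi^p$ on $A$ with $\dd\varpi^p=\eta^p$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:var} and the fundamental theorem of calculus,
\[ \dd_G\varpi^p_G=m\int_0^1\Big[p(\dot\beta,\F^{m-1})\Big]_{s=0}^{s=1}\dd t-m\int_0^1\Big[p(\beta',\F^{m-1})\Big]_{t=0}^{t=1}\dd s .\]
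Since the gauge action is affine, Lemma \ref{lem:kappa} gives $\beta_{s,1}=g\bullet\beta_{s,0}$. Hence the values of $\beta'$ and $\F$ at $t=1$ are obtained from those at $t=0$ by applying $\Ad_g$, and the second integrand is zero. At $s=1$ we have $\F=\F_{\kappa_t}=0$, so this side contributes nothing. At $s=0$ we have $\beta=(1-t)\theta^L$ and $\dot\beta=-\theta^L$, and the contribution is \eqref{eq:eta} with $u=1-t$.
\end{proof}

\begin{remark}
The assumption $m\ge2$, which is also made in \cite{AM}, cannot be dropped. For $m=1$ a primitive would be a function on $G$, and $p(\theta^L)$ is not exact for $G=\mathrm U(1)$ and $p\neq0$.
\end{remark}

\begin{remark}
On the fiber $L_e=L\g$ the form $\theta^L$ vanishes. There $\beta=s\kappa_t$ and $\F|_{x=0}=\hh s(s-1)[\kappa_t,\kappa_t]$, so that $\varpi^p$ restricts to
\[ \big(-\hh\big)^{m-2}\,\frac{m!\,(m-1)!}{(2m-2)!}\int_0^1p\big(\kappa_t,\dot\kappa_t,[\kappa_t,\kappa_t]^{m-2}\big)\,\dd t .\]
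Up to normalization, this is the cocycle of Pressley--Segal \cite[Section 4.11]{PS}.
\end{remark}

\subsection{The quadratic case}
Let $\cdot$ be an invariant symmetric bilinear form on $\g$, possibly degenerate. The Cartan 3-form and its equivariant extension are
\[ \eta=\tfrac1{12}\theta^L\cdot[\theta^L,\theta^L],\qquad \eta_G=\eta-\hh(\theta^L+\theta^R)\cdot x .\]

\begin{corollary}\label{cor:quad}
The formula
\begin{equation}\label{eq:varpi}
\varpi(\xi,\zeta)=\int_0^1\dot\xi\cdot\zeta\,\dd t-\Ad_g\xi_0\cdot v_\zeta-\hh v_\xi\cdot v_\zeta
\end{equation}
defines an invariant 2-form on $A$, with $\dd_G\varpi=\eta_G$.
\end{corollary}
\begin{proof}
Take $p(x)=-\hh x\cdot x$. Inserting
\[ \F_{u\theta^L}=\hh u(u-1)[\theta^L,\theta^L]+(1-u)x+u\Ad_{g^{-1}}x\]
into \eqref{eq:eta} gives $\eta^p_G=\eta_G$. Write $\alpha_t=(1-t)\theta^L$. The product $\cdot$ is skew on 1-forms, so $\alpha\cdot\dot\alpha=0$ and $\kappa\cdot\dot\alpha-\alpha\cdot\dot\kappa=\partial_t(\kappa\cdot\alpha)$. Therefore
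\[ \varpi^p_G=-\hh\int_0^1(\kappa-\alpha)\cdot(\dot\kappa+\dot\alpha)\,\dd t=-\hh\int_0^1\kappa\cdot\dot\kappa\,\dd t-\hh\theta^L\cdot\kappa_0 .\]
After an integration by parts, the value of this form on $\xi,\zeta$ is
\[ \int_0^1\dot\xi\cdot\zeta\,\dd t-\hh(\xi_1\cdot\zeta_1-\xi_0\cdot\zeta_0)+\hh(v_\xi\cdot\Ad_g\zeta_0-v_\zeta\cdot\Ad_g\xi_0).\]
Substituting $\xi_1=\Ad_g\xi_0+v_\xi$, and likewise for $\zeta_1$, gives \eqref{eq:varpi}.
\end{proof}

\subsection{The primitives of Alekseev--Meinrenken}
The primitive in \cite{AM} is the difference of two fiber integrals, denoted there by $I^p_G(\{\kappa_t\})$ and $\Upsilon^p_G(0,\theta^L,\kappa_0)$. Written out, they are
\[\begin{split}
I&=-m(m-1)\int_0^1\!\!\int_0^1p(\kappa_t,s\dot\kappa_t,\F_{s\kappa_t}^{m-2})\,\dd s\,\dd t,\\
\Upsilon&=m(m-1)\int_\Delta p(\theta^L,\kappa_0,\F_{s_1\theta^L+s_2\kappa_0}^{m-2})\,\dd s_1\,\dd s_2,
\end{split}\]
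where $\Delta=\{s_1,s_2\ge0,\ s_1+s_2\le1\}$. They arise from \eqref{eq:varpip} if the two ends of the segment from $\theta^L$ to $\kappa_0$ are moved one after the other.

\begin{proposition}\label{prop:AM}
We have $\dd_G(\Upsilon-I)=\eta^p_G$.\footnote{The arXiv version of \cite{AM} states this for $I-\Upsilon$. The last line of the proof given there produces $\Upsilon^p_G(\theta^L,0)=-\eta^p_G$, in agreement with our sign.}
\end{proposition}
\begin{proof}
Consider the continuous family
\[ \beta_{s,t}=\begin{cases}s\kappa_0+(1-s)(1-t)\theta^L,&0\le t\le1,\\ s\kappa_{t-1},&1\le t\le2.\end{cases}\]
The integral \eqref{eq:varpip} over the first square is $\Upsilon$, by the substitution $s_1=(1-s)(1-t)$, $s_2=s$. Over the second square it is $-I$. Apply Lemma \ref{lem:var} on both squares. The terms from their common side cancel. The remaining terms are those in the proof of Theorem \ref{th:main}: again $\beta_{s,2}=g\bullet\beta_{s,0}$, the curvature vanishes at $s=1$, and at $s=0$ the family runs from $\theta^L$ to $0$ and then stays constant.
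\end{proof}

\section{The lifting problem}\label{sec:lift}
\subsection{Lifts of a transitive Lie algebroid}
Let $A\to N$ be any transitive Lie algebroid, $L=\ker\an$, and let $\theta\colon A\to L$ be a connection, that is, a projection onto $L$. Let $\wh L\to L$ be a central extension of Lie algebra bundles by $N\times\R$, with a vector bundle splitting $\wh L=L\oplus\R$. We are given a representation of $A$ on $\wh L$ by derivations, of the form
\begin{equation}\label{eq:nabla}
\nabla_\xi(\zeta,h)=\big([\xi,\zeta],\ \an(\xi)h+b(\xi,\zeta)\big),
\end{equation}
whose restriction to $L$ is induced by the adjoint action of $\wh L$. Thus $b$ is a $C^\infty(N)$-bilinear pairing of $A$ with $L$, skew on $L\times L$.

A \emph{lift} of $A$ is a central extension of Lie algebroids $q\colon\wh A\to A$ by $N\times\R$, whose anchor has kernel $\wh L$, such that $[e,e']=\nabla_{q(e)}e'$ for $e'\in\Gamma(\wh L)$. A lift of $(A,\theta)$ has in addition a connection $\wh\theta$ with $q\wh\theta=\theta q$. Isomorphisms of lifts are required to preserve all data, and to induce the identity on $\wh L$ and $A$.

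In the equivariant problem, a Lie group $G$ acts on $A$ with generators $x_A$, and on $\wh L=L\oplus\R$ by the product action, trivially on the fiber $\R$. We assume that $\theta$ and $\nabla$ are invariant, and that $\nabla_{x_A}$ is the infinitesimal action on $\wh L$, that is, $b(x_A,\cdot)=0$.\footnote{The conditions on $\nabla|_L$ and $\nabla_{x_A}$ are implicit in \cite{AM}. They are necessary for a lift to exist.} An \emph{equivariant lift} carries an action by automorphisms, compatible with those on $\wh L$ and $A$ and preserving $\wh\theta$, together with generators $x_{\wh A}$ such that $q(x_{\wh A})=x_A$. The non-equivariant problem is the case $G=\{e\}$.

\subsection{The obstruction form}
Any 2-form $c$ on $A$ defines a skew bracket on sections of $A\oplus\R$,
\[ [(\xi,f),(\zeta,h)]_c=\big([\xi,\zeta],\ \an(\xi)h-\an(\zeta)f+c(\xi,\zeta)\big).\]
For $e_i=(\xi_i,f_i)$, the definition of $\dd c$ gives
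\begin{equation}\label{eq:jac}
[e_1,[e_2,e_3]_c]_c+\text{cycl.}=\big(0,\ \dd c(\xi_1,\xi_2,\xi_3)\big).
\end{equation}
This bracket induces $\nabla$ on $\wh L$ exactly when $c$ \emph{extends} $b$, that is, $c=b$ on $A\times L$. Any two extensions differ by a horizontal form.

Let $\varpi^\theta$ be the unique extension of $b$ that vanishes on $\ker\theta\times\ker\theta$:
\[ \varpi^\theta(\xi,\zeta)=b(\xi,\theta\zeta)-b(\zeta,\theta\xi)-b(\theta\xi,\theta\zeta).\]
This is the invariant 2-form attached in \cite{AM} to a connection and a splitting. For $c=\varpi^\theta$ and $e_3\in\Gamma(\wh L)$, the left side of \eqref{eq:jac} is $([\nabla_{\xi_1},\nabla_{\xi_2}]-\nabla_{[\xi_1,\xi_2]})e_3=0$. Hence $\dd\varpi^\theta$ is horizontal. So is $\iota_x\varpi^\theta$, since $b(x_A,\cdot)=0$. We obtain closed forms on the base,
\[ \eta^\theta=\dd\varpi^\theta\in\Om^3(N),\qquad \eta^\theta_G=\dd_G\varpi^\theta\in\Om^3_G(N).\]

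\begin{theorem}\label{th:lift}
Isomorphism classes of equivariant lifts of $(A,\theta,x_A)$ are in bijection with the forms $\om_G\in\Om^2_G(N)$ satisfying $\dd_G\om_G=-\eta^\theta_G$. In particular, isomorphism classes of lifts of $(A,\theta)$ are in bijection with the 2-forms $\om$ on $N$ satisfying $\dd\om=-\eta^\theta$.
\end{theorem}
\begin{proof}
Given a lift, $q$ and the scalar part of $\wh\theta$ identify $\wh A$ with $A\oplus\R$. In this identification $\wh\theta=\theta\oplus\mathrm{id}$, the action is the product action, and every isomorphism of lifts is the identity map. It remains to list the possible brackets and generators.

The bracket must be $[\cdot,\cdot]_c$ for an invariant extension $c$ of $b$. Thus $c=\varpi^\theta+\om$ with $\om\in\Om^2(N)^G$. By \eqref{eq:jac}, the Jacobi identity means $\dd c=0$. The generators must be $x_{\wh A}=(x_A,\Phi(x))$ for an equivariant linear map $\Phi\colon\g\to C^\infty(N)$. Since
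\[ [x_{\wh A},(\zeta,h)]_c=\big([x_A,\zeta],\ \an(x_A)h\big)+\big(0,\ c(x_A,\zeta)-\an(\zeta)\Phi(x)\big),\]
they generate the product action if and only if $\iota_xc=\dd\Phi(x)$. The two conditions together say $\dd_G(c+\Phi)=0$, which is $\dd_G\om_G=-\eta^\theta_G$ for $\om_G=\om+\Phi$.
\end{proof}

Every lift of $A$ has a connection lifting $\theta$, by a partition of unity, and for compact $G$ it may be averaged. Hence $A$ has a lift if and only if $[\eta^\theta]=0$, and for compact $G$ it has an equivariant lift if and only if $[\eta^\theta_G]=0$.

\begin{remark}
The class $[\eta^\theta]$ does not depend on the choices. Changing $\theta$ changes $\varpi^\theta$ by a horizontal form. Changing the splitting by $\mu\in\Gamma(L^*)$ adds the restriction of $\dd(\mu\circ\theta)$ to $b$, and so changes $\varpi^\theta$ by an exact form plus a horizontal one.
\end{remark}

\subsection{The Cartan 3-form as an obstruction}
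We return to $A\to G$, with an invariant symmetric bilinear form on $\g$. The standard central extension $\wh L=L\oplus\R$ and the representation \eqref{eq:nabla} are defined by
\[ b(\xi,\zeta)=\int_0^1\dot\xi\cdot\zeta\,\dd t .\]
Since $v_\zeta=0$ for $\zeta\in L$, the form $\varpi$ in \eqref{eq:varpi} extends $b$. By Corollary \ref{cor:quad}, $\dd\varpi$ is horizontal. Thus \eqref{eq:jac} for $c=\varpi$ vanishes whenever one, two or three of the entries lie in $\wh L$. These cases say, respectively, that $\nabla$ is a representation, that it acts by derivations, and that $\wh L$ is a bundle of Lie algebras. Also $b$ is invariant, and $b(x_A,\cdot)=0$ because $x_A$ is a constant path. So Theorem \ref{th:lift} applies.

\begin{theorem}
Let $\theta$ be a connection on $A\to G$ with horizontal lift $H\colon TG\to A$, and put $Q=-H^*\varpi\in\Om^2(G)$. Then
\[ \varpi^\theta=\varpi+Q,\qquad \eta^\theta=\eta+\dd Q,\]
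and $\eta^\theta_G=\eta_G+\dd_GQ$ if $\theta$ is invariant. For the invariant connection \eqref{eq:hor} we have $Q=0$. Its lifts are therefore classified by the primitives of $-\eta$, and its equivariant lifts by the equivariant primitives of $-\eta_G$.
\end{theorem}
\begin{proof}
The form $\varpi+Q$ extends $b$ and vanishes on $\ker\theta\times\ker\theta$, so it equals $\varpi^\theta$. Its differentials are given by Corollary \ref{cor:quad}. For \eqref{eq:hor}, formula \eqref{eq:varpi} shows that
\[ \varpi(HX,HY)=\Big(\int_0^1\dot\chi\,\chi\,\dd t-\hh\Big)\ \iota_X\theta^R\cdot\iota_Y\theta^R=0 .\]
The last statement now follows from Theorem \ref{th:lift}.
\end{proof}

\end{document}
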